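\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\e}{{\bf e}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{Th}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Uniqueness of the spectral parameter. Linear problems of arbitrary order for isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spectral parameter in the standard Lax pair for isothermic surfaces in $\E^n$ is known to come from a scaling symmetry. We consider all linear problems for the same Gauss-Codazzi equations, with values in any finite-dimensional Lie algebra and depending on derivatives of any order. Near a generic point each of them is gauge equivalent to the sum of a homomorphic image of the standard Lax pair and a commuting problem with values in a nilpotent algebra. Hence the only irreducible problems with values in a simple Lie algebra are given by the Gauss-Weingarten equations and by the standard Lax pair, and the scaling generates the only parameter they can carry. We also show that the first gauge cohomology group of the Lax pair is one-dimensional. Therefore every generalized symmetry becomes a symmetry of the linear problem after a unique multiple of the scaling is subtracted.
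\end{abstract}

\noindent {\it Mathematics Subject Classification 2020}: 37K10; 37K30; 53C42; 17B80

\noindent {\it Keywords}: isothermic surfaces, non-removable parameter, Lax pair, generalized symmetries, gauge cohomology, current algebra

\section{Introduction}

A symmetry of a nonlinear system which does not extend to its linear problem inserts a parameter into that problem \cite{CGS2,KV,LS}. Cie\'sli\'nski and Kobus \cite{CK} applied this idea to isothermic surfaces in $\E^n$, whose Lax pair was studied in \cite{Bu,BHPP,CGS1}. They found the Lie point symmetries of the Gauss-Codazzi equations and showed that the scaling produces the spectral parameter. Their result concerns one given linear problem, point symmetries, and gauge transformations which do not depend on derivatives. It leaves open whether there are other Lax pairs, or other parameters which no symmetry produces.

Two general methods address such questions. Marvan \cite{Ma1,Ma2} described deformations of a given linear problem by its first horizontal gauge cohomology group, which is usually computed under a bound on the jet order. Igonin \cite{Ig} extended the Wahlquist-Estabrook method \cite{WE} to arbitrary order and treated the KdV and Krichever-Novikov equations. Igonin and Manno \cite{IM} did the same, up to nilpotent ideals, for the nonlinear Schr\"odinger equation and for Landau-Lifshitz systems. As far as we know, neither computation has been carried out for isothermic surfaces.

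In the first part of this paper we classify the linear problems for isothermic surfaces in $\E^n$, for every $n\geqslant 3$, up to a nilpotent summand (Theorem~\ref{main}). The plan of lowering the order step by step, with a nilpotent remainder, is that of \cite{Ig,IM}. We carry it out by using the four families of characteristics of the system, and we show that the remainder splits off as a commuting summand. In the second part we deduce that the spectral parameter is unique (Theorem~\ref{simple}), compute the cohomology (Theorem~\ref{cohom}), and extend the result of \cite{CK} to symmetries and gauge transformations of all orders (Corollary~\ref{symm}).

\section{Gauss-Codazzi equations and their Lax pair}

\subsection{Jet coordinates and linear problems}

We fix $n\geqslant 3$ and use the Gauss-Codazzi equations in the form given in \cite{CK}:
\begin{equation}\label{gc}
\theta_{,uu}+\theta_{,vv}+\alpha_j\beta_j=0,\qquad
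\alpha_{j,v}=\theta_{,v}\beta_j,\qquad
\beta_{j,u}=\theta_{,u}\alpha_j .
\end{equation}
Here $j=3,\ldots,n$, and we sum over a repeated $j$. Put $z=u+iv$. We introduce variables $q^a$ of four {\it types}, and attach to each type a coordinate $x^a$ and two total derivatives:
\[
\begin{array}{c|cccc}
q^a & \alpha_j & \beta_j & \theta_{,z} & \theta_{,\bar z}\\ \hline
x^a & u & v & z & \bar z\\
X_a & D_v & D_u & D_{\bar z} & D_z\\
Y_a & D_u & D_v & D_z & D_{\bar z}
\end{array}
\]
By \eqref{gc}, $X_aq^a$ is a combination of products $q^bq^c$ in which $a,b,c$ have three different types. The infinite prolongation $\mathcal E$ of \eqref{gc} has coordinates $u,v,\theta$ and $q^a_k=Y_a^kq^a$, $k\geqslant 0$. We say that $q^a_k$ has {\it order} $k$, and that functions of $u,v,\theta$ have order $-1$. All functions are smooth and locally of finite order. Vector fields may be complex.

The letter $D$ denotes a constant complex combination of $D_u$ and $D_v$. We have
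\[
Dq^a_k=(Dx^a)\,q^a_{k+1}+r^a_k ,
\]
where $r^a_k$ is a constant multiple of $Y_a^kX_aq^a$. Give $q^a_k$ the weight $k+1$. Then $r^a_k$ has weight $k+2$ and no linear terms, and the Leibniz rule gives the following property.
\begin{itemize}
\item[(P)] The polynomial $r^a_k$ has order at most $k$. Its monomials containing a variable of order $k$ are of the form $q^b_kq^c_0$, where $a,b,c$ have three different types.
\end{itemize}
Write $\partial_{a,k}=\partial/\partial q^a_k$. A vector field has {\it level} $\geqslant k$ if it is a possibly infinite combination of the $\partial_{b,l}$ with $l\geqslant k$. Then
\begin{equation}\label{descent}
[\partial_{a,k},D]=(Dx^a)\,\partial_{a,k-1}+(\text{a field of level}\geqslant k),
\end{equation}
where $\partial_{a,-1}=\partial_\theta$ for the types $z,\bar z$, and $\partial_{a,-1}=0$ for the types $u,v$.

Let $\g$ be a finite-dimensional real Lie algebra, realized by matrices. Complex algebras are included by regarding them as real. A {\it linear problem} is a $\g$-valued form $\omega=U_1du+U_2dv$ on an open subset of $\mathcal E$ such that
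\begin{equation}\label{zc}
D_vU_1-D_uU_2+[U_1,U_2]=0 .
\end{equation}
This is the compatibility condition of $d_h\Psi=\omega\Psi$, where $d_h=du\,D_u+dv\,D_v$. A gauge transformation is a function $G$, of any order, with values in the connected group of $\g$. It takes $\omega$ to $G^{-1}\omega G-G^{-1}d_hG$. We call $\omega$ {\it irreducible} if on no non-empty open set is it gauge equivalent to a problem with values in a proper subalgebra.

For a finite-dimensional $\g$-module $W$ put $\nabla_D=D-\omega(D)$. A function $S$ with values in $W_\C$ is {\it parallel} if $\nabla_DS=0$ for all $D$. It is {\it semi-parallel} if $\nabla_{X_a}S=0$ for some $a$.

\subsection{The Lax pair and its Lie algebra}

Let $\e_1,\ldots,\e_{n+2}$ be anticommuting Clifford generators with $\e_{n+2}^2=-1$ and all other squares equal to $1$. The bivectors form the Lie algebra $\s=\so(n+1,1)$. Let $V$ be the span of $\e_1,\ldots,\e_n$, so that its bivectors form $\so(n)$. For $x\in V$ put
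\[
\begin{array}{l}
C=-\frac12\e_1\e_2,\quad E_j=\frac12\e_1\e_j,\quad F_j=\frac12\e_2\e_j,\quad H=-\frac12\e_{n+1}\e_{n+2},\\[1ex]
P_x=\frac14x(\e_{n+2}+\e_{n+1}),\quad K_x=\frac14x(\e_{n+2}-\e_{n+1}).
\end{array}
\]
Then $[C,\e_1]=\e_2$, $[C,\e_2]=-\e_1$, and
\begin{gather}
[C,E_j]=F_j,\qquad [C,F_j]=-E_j,\qquad [E_j,F_k]=\delta_{jk}C, \label{R0}\\
[P_x,P_y]=[K_x,K_y]=0,\qquad [P_x,K_y]=\tfrac12\langle x,y\rangle H+\tfrac18(xy-yx). \label{PK}
\end{gather}
Moreover $[H,P_x]=P_x$ and $[H,K_x]=-K_x$. Writing $P_i$, $K_i$ for $x=\e_i$, we define
\begin{equation}\label{Omega}
\begin{array}{l}
\Omega=\left(\theta_{,v}C+\alpha_jE_j+e^\theta P_1+te^{-\theta}K_1\right)du\\[1ex]
\qquad{}+\left(-\theta_{,u}C+\beta_jF_j+e^\theta P_2-te^{-\theta}K_2\right)dv .
\end{array}
\end{equation}
This form satisfies \eqref{zc}. We treat $t$ as an indeterminate, denote evaluation at $t=\tau$ by $\ev_\tau$, and put $\Omega_\tau=\ev_\tau(\Omega)$. The Lax pair of \cite{CK} with parameter $\lambda>0$ is conjugate to $\Omega_{\lambda^2}$ by $\exp(H\ln\lambda)$. The $\so(n)$-part of $\Omega$ is the Gauss-Weingarten form, which we denote by $\Omega_{GW}$.

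The form $\Omega$ takes values in the current algebra
\[
\LL=\so(n)\oplus P_V\oplus t\,\s[t]\ \subset\ \s[t] .
\]
We grade $\LL$ by giving $\so(n)$ and $H$ degree $0$, $P_x$ degree $1$, $K_x$ degree $-1$, and $t$ degree $2$. Then $\LL_0=\so(n)$, $\LL_1=P_V\oplus tK_V$ and $\LL_2=t(\R H\oplus\so(n))$. By \eqref{PK}, $\LL_1$ generates $\LL_{>0}$. Since $[\LL_0,\LL_0]=\LL_0$ and $[\LL_0,\LL_1]=\LL_1$, the algebra $\LL$ is perfect: $[\LL,\LL]=\LL$.

\subsection{Generators and relations}

First, \eqref{R0} is a presentation of $\so(n)$. Indeed, put $E_{jk}=[E_j,E_k]$. The Jacobi identity and \eqref{R0} give
\[
[F_j,F_k]=E_{jk},\qquad [C,E_{jk}]=0,\qquad [E_{jk},F_l]=\delta_{jl}F_k-\delta_{kl}F_j ,
\]
and the last relation also holds with $E$ in place of $F$. So the algebra defined by \eqref{R0} has dimension at most $n(n-1)/2$, and it maps onto $\so(n)$.

Next, let $\FF$ be the Lie algebra generated by $\so(n)$ and two copies $\iota_+V$, $\iota_-V$ of the module $V$, subject to
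\begin{equation}\label{R1}
[\iota_\pm x,\iota_\pm y]=0,\qquad [\iota_+x,\iota_-y]+[\iota_+y,\iota_-x]=0\qquad\text{for } x\perp y .
\end{equation}
Give $\iota_\pm V$ degree $1$. The map $\iota_+x\mapsto P_x$, $\iota_-x\mapsto tK_x$ defines a graded surjection $\FF\to\LL$. It is bijective in degrees $0$, $1$ and $2$, because by \eqref{R1} the space $\FF_2$ is a quotient of $\R\oplus\Lambda^2V$.

To treat higher degrees we complexify and use the Gabber-Kac theorem \cite[Theorems 7.4 and 9.11]{Kac}. Let $\n_+$ be the sum of the positive root spaces of $\s_\C$. The theorem says that $\hat\n=\n_+\oplus t\,\s_\C[t]$ is defined by the Chevalley generators $g_0,\ldots,g_r$ of the untwisted affine algebra and the Serre relations $(\ad g_i)^{1-a_{ik}}g_k=0$, $i\neq k$.

Choose the positive roots so that $P_{V_\C}\subset\n_+$. Then $g_0$ and $g_1$ are lowest weight vectors of the $\so(n,\C)$-modules $tK_{V_\C}$ and $P_{V_\C}$, and $g_2,\ldots,g_r$ lie in $\so(n,\C)$. In the usual notation, the roots of $g_0$ and $g_1$ are $\delta-\varepsilon_1-\varepsilon_2$ and $\varepsilon_1-\varepsilon_2$. They are long and orthogonal. Hence $a_{01}=a_{10}=0$, and $a_{0k},a_{1k}\in\{0,-1\}$ for $k\geqslant2$.

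It follows that every Serre relation has degree at most $2$, so it holds in $\FF_\C$. We get a homomorphism $\hat\n\to\FF_\C$ whose composition with $\FF_\C\to\LL_\C$ is the inclusion. Its image contains $\iota_\pm V_\C$, which are obtained from $g_1$ and $g_0$ by applying $\ad g_2,\ldots,\ad g_r$. So the image contains $\FF_{>0}$, and $\FF\to\LL$ is injective.

\begin{prop}\label{pres}
The relations \eqref{R0} define $\so(n)$. Homomorphisms $\LL\to\g$ correspond bijectively to triples consisting of a homomorphism $\so(n)\to\g$ and two equivariant maps $\iota_\pm:V\to\g$ satisfying \eqref{R1}.
\end{prop}

\section{Parallel and semi-parallel functions}

\subsection{Invariants of the characteristics}

Let $X=X_a$, and let $f$ be a complex function of order at most $N$ with $Xf=0$. We show that $f$ depends only on $u$ and $v$. The argument adapts Kalman's controllability test from linear control theory.

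The function $f$ is annihilated by the fields
\begin{equation}\label{Z}
(\ad X)^r\partial_{b,l},\qquad l>N,\quad r\geqslant0 .
\end{equation}
These have no components along $\partial_u,\partial_v$, and their coefficients are polynomials in the $q^c_k$. It is enough to find one point at which their components along $\partial_\theta$ and $\partial_{c,k}$, $k\leqslant N$, have full rank. The rank is then full on a dense set.

We take the jet of a solution for which all $q^c$ are constant. The system \eqref{gc}, linearized at this solution, is given by a square matrix $\mathcal P$ over $\C[D_u,D_v]$. Put $\Delta=D_u^2+D_v^2$.
\begin{itemize}
\item For $X=D_u$ or $D_v$ take $\theta=u+v$, $\alpha=\beta=0$. Then $\det\mathcal P=\Delta\,(D_uD_v-1)^{n-2}$.
\item For $X=D_z$ or $D_{\bar z}$ take $\theta=0$, $\alpha=(1,0,\ldots,0)$, $\beta=0$. Then $\det\mathcal P=(D_uD_v)^{n-2}(\Delta+1)$.
\end{itemize}
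In both cases $\det\mathcal P$ has no factor $X-c$ with $c\in\C$.

The covectors $d\theta$, $dq^c_k$ at this point form a basis of the $\C[D_u,D_v]$-module $\mathcal M$ of row vectors modulo the rows of $\mathcal P$. All $Xq^c_k$ vanish at the point. Hence $\langle\xi,[X,Z]\rangle=-\langle X\xi,Z\rangle$ for $\xi\in\mathcal M$ and for every field $Z$ in \eqref{Z}.

Suppose that $\xi$ has order at most $N$ and annihilates all the fields \eqref{Z}. Then every $X^r\xi$ has order at most $N$, so $p(X)\xi=0$ in $\mathcal M$ for some polynomial $p\neq0$. In terms of rows, $p(X)\xi=\eta\mathcal P$. Multiplying by the adjugate matrix, we see that $p(X)$ divides $(\det\mathcal P)\,\eta$. It is coprime to $\det\mathcal P$, so it divides $\eta$, and $\xi=0$ in $\mathcal M$. This is the required rank condition.

Thus $f$ is locally a function of $x^a$ alone, holomorphic in $x^a$ for the two complex types.

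Now let $\nabla_{X_a}S=0$ for some linear problem. The functions $S_i=\nabla_{Y_a}^iS$ satisfy the same equation. In any open set we can find a smaller one on which, for some $r$, the values of $S_0,\ldots,S_{r-1}$ are independent and $S_r=\sum_{i<r}c_iS_i$. Applying $\nabla_{X_a}$ we get $X_ac_i=0$, so the $c_i$ are functions of $x^a$. By solving a linear ordinary differential equation in $x^a$, real or holomorphic, we replace $S_0,\ldots,S_{r-1}$ by a frame which is also annihilated by $\nabla_{Y_a}$.

\begin{prop}\label{semi}
A function annihilated by $X_a$ is locally a function of $x^a$. Near each point of a dense open set, a semi-parallel function is a combination of parallel functions with variable coefficients.
\end{prop}

\subsection{Irreducible linear problems}

Let $\omega$ be irreducible with values in $\h$, and let $S$ be parallel for the adjoint action. Taking real and imaginary parts, we may assume that $S$ is $\h$-valued.

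Consider the vector fields $Z$ such that $ZS=[h,S]$ for some $\h_\C$-valued function $h$. They form a module over functions which is closed under commutators. It contains $D_u$, $D_v$ and all fields of sufficiently high level. By \eqref{descent} and descending induction it contains all vector fields.

Hence $dS=[\Gamma,S]$ for some $\h$-valued one-form $\Gamma$ in the finitely many variables on which $S$ depends. (Any further variables in $\Gamma$ can be frozen.) Integrating $\Gamma$ along rays from a point gives a gauge transformation $G$ with $S=GS_0G^{-1}$, where $S_0$ is constant. The transformed problem takes values in the centralizer of $S_0$. By irreducibility $S_0$ is central. Proposition~\ref{semi} and continuity now give the following.

\begin{prop}\label{centre}
For an irreducible $\h$-valued problem, every semi-parallel function with values in $\h_\C$ takes values in the centre of $\h_\C$.
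\end{prop}

\subsection{Representations of the Lax pair}

Let $\pi$ be a representation of $\LL$ in a finite-dimensional space $W$. Let $\nu$ be a linear problem with values in a nilpotent Lie algebra $\n$ of endomorphisms of $W$ which commute with $\pi(\LL)$. Let $S$ be parallel for $\pi(\Omega)+\nu$. We omit the symbol $\pi$.

Consider the operators $Z-\ell$, where $Z$ is a vector field and $\ell$ is an $\LL_\C$-valued function, such that $(Z-\ell-\mu)S=0$ for some $\n_\C$-valued function $\mu$. They form a module $\mathcal N$ over functions, closed under commutators. It contains every $D-\Omega(D)$ and all fields of high level. Since $\Omega$ has order $0$, formula \eqref{descent} shows that $\mathcal N$ contains all fields of level $\geqslant0$.

The commutators of $D-\Omega(D)$ with $\partial/\partial\alpha_j$ and $\partial/\partial\beta_j$ give $E_j,F_j\in\mathcal N$, so $\so(n)\subset\mathcal N$. The commutator with $\partial/\partial\theta_{,z}$ then gives $\partial_\theta\in\mathcal N$. Commuting $D_u-\Omega(D_u)$ once and twice with $\partial_\theta$ gives $e^\theta P_1\mp te^{-\theta}K_1\in\mathcal N$. Therefore $\LL\subset\mathcal N$.

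So at each point the stabilizer of $S$ in $\LL_\C\oplus\n_\C$ projects onto $\LL_\C$. As $\LL$ is perfect, so does every term of its lower central series. A sufficiently deep term has zero projection to $\n_\C$. Hence $\LL$ annihilates $S$. If $\nu=0$, then $D_uS=D_vS=0$, and Proposition~\ref{semi} shows that $S$ is locally constant.

\begin{prop}\label{inv}
Every parallel function for $\pi(\Omega)+\nu$ takes values in the $\LL$-invariant vectors. For $\nu=0$ it is locally constant.
\end{prop}

\section{Linear problems of arbitrary order}

\subsection{Lowering the order}

In this subsection $\omega$ is a $\g$-valued problem with the following gauge invariant property.
\begin{itemize}
\item[(H)] On every open subset, the only semi-parallel function with values in $\g_\C$ is zero.
\end{itemize}
We work near an arbitrary point and assume that $\omega$ has order at most $k$, where $k\geqslant0$. Fix $a$ and put $X=X_a$, $Y=Y_a$, $A=\omega(X)$, $B=\omega(Y)$. Equation \eqref{zc} becomes
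\begin{equation}\label{XY}
XB-YA-[A,B]=0 .
\end{equation}
The coefficient of $q^a_{k+1}$ gives $\partial_{a,k}A=0$. Thus $\partial_{a,k}\omega=f_a\,dx^a$, where $f_a=\partial_{a,k}B$. If $a$ and $b$ have different types, then $\partial_{a,k}\partial_{b,k}\omega$ is proportional to both $dx^a$ and $dx^b$, so it vanishes.

Let $b$ have the same type as $a$, and put $S=\partial_{a,k}\partial_{b,k}B$. Call the variables of order $k$ and of this type {\it distinguished}. We apply $\partial_{a,k}\partial_{b,k}$ to \eqref{XY} and use (P).
\begin{itemize}
\item In $XB$, a coefficient of $X$ contains distinguished variables only if it multiplies $\partial_{c,k}B$ with $c$ of another type. Such a coefficient is affine in them, and $\partial_{c,k}B$ does not contain them. So the first term gives $XS$.
\item The function $A$ does not contain distinguished variables, and $YA$ is affine in them. So the second term gives $0$, and the third gives $-[A,S]$.
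\end{itemize}
Hence $S$ is semi-parallel, and $S=0$ by (H). We have shown that
\begin{equation}\label{affine}
\omega=\omega_0+\sum_af_a\,q^a_k\,dx^a,\qquad \omega_0\text{ and }f_a\text{ of order}\leqslant k-1 .
\end{equation}

Now let $k\geqslant1$, and put
\[
R_{ab}=\partial_{a,k-1}f_b-\partial_{b,k-1}f_a-[f_a,f_b] .
\]
By (P), the part of $d_h\omega-\omega\wedge\omega$ which is quadratic in the variables of order $k$ is $\frac12\sum R_{ab}\,q^a_kq^b_k\,dx^a\wedge dx^b$. So $R_{ab}=0$ when $a$ and $b$ have different types.

For equal types we use matrix differential operators. Let $Z$ be a field of level $\geqslant k-1$, with components $Z^c$ along $\partial_{c,k-1}$. Define its {\it lift} as $\widehat Z=Z-\sum Z^cf_c$. Direct calculation, using \eqref{descent} and \eqref{affine}, gives
\begin{gather}
[\widehat Z_1,\widehat Z_2]=[Z_1,Z_2]^{\wedge}-\sum Z_1^cZ_2^d\,R_{cd}, \label{lift1}\\
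[\widehat Z,\nabla_D]=[Z,D]^{\wedge}\qquad\text{if $Z$ has level}\geqslant k . \label{lift2}
\end{gather}
Since $\nabla_X$ and $\nabla_Y$ commute,
\[
[[\partial_{a,k},\nabla_Y],\nabla_X]=[[\partial_{a,k},\nabla_X],\nabla_Y] .
\]
The field $[\partial_{a,k},X]$ has level $\geqslant k$, so by \eqref{lift2} the right-hand side is a lift. On the left, $[\partial_{a,k},\nabla_Y]$ is the sum of $T_a=\partial_{a,k-1}-f_a$ and a field of level $\geqslant k$. Therefore $[T_a,\nabla_X]$ is a lift, necessarily that of $[\partial_{a,k-1},X]$. By (P), this field has no component along $\partial_{c,k-1}$ when $c$ has the type of $a$.

The same holds for $T_b$ if $b$ has the type of $a$. We have $[T_a,T_b]=-R_{ab}$, so
\[
XR_{ab}-[A,R_{ab}]=[[T_a,\nabla_X],T_b]+[T_a,[T_b,\nabla_X]] .
\]
By \eqref{lift1} the right-hand side is a lift, because only the $R_{cd}$ of mixed type occur. The left-hand side is a multiplication operator. Hence both sides vanish, and $R_{ab}=0$ by (H).

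Thus the real one-form $\sum f_a\,dq^a_{k-1}$ is flat in the variables of order $k-1$. The equations $\partial_{a,k-1}G=f_aG$ have a local solution $G$ of order at most $k-1$, and this gauge transformation removes the sum in \eqref{affine}. We repeat this step until $k=0$.

For $k=0$ the terms with $\theta_{,z}dz$ and $\theta_{,\bar z}d\bar z$ combine into real multiples of $d_h\theta$ and $\theta_{,v}du-\theta_{,u}dv$. A gauge transformation $G(u,v,\theta)$ removes the first of them.

\begin{prop}\label{lower}
Near every point, a problem with the property {\rm(H)} is gauge equivalent to one of the form
\begin{equation}\label{zero}
U_1=A+\theta_{,v}C+\alpha_jE_j,\qquad U_2=B-\theta_{,u}C+\beta_jF_j ,
\end{equation}
where $A,B,C,E_j,F_j$ now denote $\g$-valued functions of $u,v,\theta$.
\end{prop}

\subsection{Linear problems of order zero}

We substitute \eqref{zero} into \eqref{zc}. The coefficients of $\theta_{,v}^2$, $\theta_{,v}\alpha_j$ and $\theta_{,u}\beta_j$ show that $C,E_j,F_j$ do not depend on $\theta$. The coefficients of $\theta_{,u}\alpha_j$, $\theta_{,v}\beta_j$ and $\alpha_j\beta_k$ give exactly \eqref{R0}. So $C,E_j,F_j$ define a homomorphism $\so(n)\to\g$ depending on $u,v$.

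By Whitehead's lemma, a smooth family of homomorphisms of a semisimple algebra is locally conjugate to a constant one. After a gauge transformation $G(u,v)$ we may therefore assume that $C,E_j,F_j$ are constant. This makes $\g$ an $\so(n)$-module. The remaining equations are
\begin{gather}
[F_j,A]=0,\qquad [E_j,B]=0,\qquad A_{,\theta}=-[C,B],\qquad B_{,\theta}=[C,A], \label{AB1}\\
A_{,v}-B_{,u}+[A,B]=0 . \label{AB2}
\end{gather}

The $F_j$ generate the stabilizer $\so(n-1)$ of $\e_1$. An irreducible module with a non-zero $\so(n-1)$-invariant vector is a space of spherical harmonics of some degree $l$ on $S^{n-1}$. The invariant vector is a polynomial $p(x_1)$ of degree $l$.

By \eqref{AB1}, $[E_3,[C,A]]=0$. Applied to $p(x_1)$, this says that $x_2x_3\,p''(x_1)=0$, so $l\leqslant1$. The same argument applies to $B$, with $\e_2$ in place of $\e_1$. Hence
\[
A=A_0+\iota(\e_1),\qquad B=B_0+\kappa(\e_2),
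\]
where $A_0,B_0$ are $\so(n)$-invariant and $\iota,\kappa:V\to\g$ are equivariant. The last two equations in \eqref{AB1} say that $A_0,B_0$ do not depend on $\theta$, and that $\iota_{,\theta}=\kappa$, $\kappa_{,\theta}=\iota$. Thus
\[
\iota=e^\theta\iota_++e^{-\theta}\iota_-,\qquad \kappa=e^\theta\iota_+-e^{-\theta}\iota_- ,
\]
where $\iota_\pm$ depend on $u,v$ only.

We split \eqref{AB2} into powers of $e^\theta$. The terms with $e^{\pm2\theta}$ give $[\iota_\pm\e_1,\iota_\pm\e_2]=0$. The terms without $\theta$ give
\[
A_{0,v}-B_{0,u}+[A_0,B_0]=[\iota_+\e_1,\iota_-\e_2]+[\iota_+\e_2,\iota_-\e_1] .
\]
The left-hand side is invariant. The right-hand side lies in an equivariant image of the traceless symmetric tensors, which contain no invariants. So both sides vanish, and \eqref{R1} follows by equivariance.

A gauge transformation $G(u,v)$ commuting with the image of $\so(n)$ now removes $A_0$ and $B_0$. Then the terms with $e^{\pm\theta}$ read $\iota_{\pm,v}(\e_1)=\pm\iota_{\pm,u}(\e_2)$. Applying $E_3$, we get $\iota_{\pm,v}(\e_3)=0$. Since $V$ is irreducible, $\iota_{\pm,v}=0$, and then also $\iota_{\pm,u}=0$. Propositions~\ref{pres} and~\ref{lower} give the following result.

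\begin{prop}\label{rigid}
Near every point, a problem with the property {\rm(H)} is gauge equivalent to $\rho(\Omega)$ for some homomorphism $\rho:\LL\to\g$.
\end{prop}

\subsection{The general case}

Now let $\omega$ be arbitrary. Inside a given open set, choose a smaller open set and a gauge in which $\omega$ takes values in a subalgebra $\h$ of the least possible dimension. Then $\omega$ is irreducible as an $\h$-valued problem.

Let $\z$ be the last term of the upper central series of $\h$. It is a nilpotent ideal on which $\h$ acts nilpotently, and $\h/\z$ has trivial centre. Gauge transformations lift locally from $\h/\z$ to $\h$, so the projection of $\omega$ to $\h/\z$ is irreducible. By Proposition~\ref{centre} it has the property (H). By Proposition~\ref{rigid} we may assume that it equals $\bar\rho(\Omega)$, where $\bar\rho:\LL\to\h/\z$ is a homomorphism.

We lift $\bar\rho$ to $\h$. Its restriction to $\so(n)$ lifts by Levi's theorem. The maps $\iota_\pm$ lift equivariantly by complete reducibility. The left-hand sides of \eqref{R1} then define equivariant maps into $\z$ from $\Lambda^2V$ and from the traceless symmetric tensors.

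A perfect algebra which acts nilpotently acts trivially, so $\so(n)$ acts trivially on $\z$. For $n\geqslant3$ neither of these two modules has a trivial summand. Hence \eqref{R1} holds in $\h$, and Proposition~\ref{pres} gives a lift $\rho:\LL\to\h$. Since $\LL$ is perfect, $\rho(\LL)$ commutes with $\z$. The difference $\nu=\omega-\rho(\Omega)$ takes values in $\z$, so it satisfies \eqref{zc} on its own.

Finally, suppose that a gauge transformation $G$ takes one such sum $\rho(\Omega)+\nu$ to another, $\rho'(\Omega)+\nu'$. Then
\[
d_hG=(\rho(\Omega)+\nu)\,G-G\,(\rho'(\Omega)+\nu') .
\]
Apply Proposition~\ref{inv} to the space of matrices, with $\pi(\ell)T=\rho(\ell)T-T\rho'(\ell)$. It gives $\rho(\ell)G=G\rho'(\ell)$ at every point. We have proved the main result.

\begin{Th}\label{main}
Let $n\geqslant3$. Let $\omega$ be a linear problem for \eqref{gc}, of any order, with values in a finite-dimensional Lie algebra $\g$. Near each point of a dense open subset of its domain, $\omega$ is gauge equivalent to
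\[
\rho(\Omega)+\nu .
\]
Here $\rho:\LL\to\g$ is a homomorphism, and $\nu$ is a linear problem with values in a nilpotent subalgebra commuting with $\rho(\LL)$. Two such sums can be gauge equivalent only if their homomorphisms are conjugate. If $\nu=0$ in both, the gauge transformation is locally constant.
\end{Th}

\begin{rem}
Conversely, every such sum is a linear problem. The term $\nu$ cannot be omitted, because conservation laws are abelian linear problems. A non-trivial example is $(\alpha_j\alpha_j+\theta_{,v}^2-\theta_{,u}^2)\,du-2\theta_{,u}\theta_{,v}\,dv$.
\end{rem}

\section{Uniqueness and group interpretation of the spectral parameter}

\subsection{Linear problems with values in simple Lie algebras}

Let $\K=\R$ or $\C$, and let $\g$ be a Lie algebra over $\K$ which is simple and remains simple over $\C$. In this subsection irreducibility refers to subalgebras over $\K$. Let $\omega$ be irreducible, and write it as in Theorem~\ref{main}.

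The algebra $\g$ is spanned by $\rho(\LL)$ and a commuting nilpotent subalgebra. The span of the latter is a nilpotent ideal, so it is zero. Hence $\nu=0$, and $\rho:\LL_\K\to\g$ is surjective.

Multiplication by $t$ preserves $\LL_\K$. If $\rho(\ell)=0$, then $\rho([t\ell,\ell'])=\rho([\ell,t\ell'])=0$ for all $\ell'$, so $\rho(t\ell)=0$. Thus $t$ induces an operator on $\g$ which commutes with $\ad\g$. By Schur's lemma it is a scalar $\tau\in\K$, and $\rho$ vanishes on $(t-\tau)\LL_\K$.

If $\tau\neq0$, this ideal is the kernel of the surjection $\ev_\tau:\LL_\K\to\s_\K$. Then $\rho$ is $\ev_\tau$ followed by an isomorphism. If $\tau=0$, then $\rho$ vanishes in all degrees $\geqslant3$. So $\rho(\LL_{>0})$ spans a nilpotent ideal and is zero, and $\rho$ factors through $\so(n)$.

Conversely, suppose that $\Omega_\tau$, $\tau\neq0$, can be reduced to a subalgebra. Applying Theorem~\ref{main} in that subalgebra, we find that it contains the image of a conjugate of $\ev_\tau$. So $\Omega_\tau$ is irreducible. The kernel of $\ev_\tau$ determines $\tau$, so by the same theorem $\tau$ is invariant under gauge transformations and automorphisms of $\s_\K$.

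It remains to see how the symmetries act. The scaling
\[
v_0=u\partial_u+v\partial_v-\alpha_j\partial_{\alpha_j}-\beta_j\partial_{\beta_j}
\]
generates the maps $(u,v,\alpha,\beta)\mapsto(cu,cv,\alpha/c,\beta/c)$ with $c>0$. Such a map multiplies the terms with $P_i$ and $K_i$ in \eqref{Omega} by $c$. After conjugation by $\exp(H\ln c)$ it takes $\Omega_\tau$ to $\Omega_{c^2\tau}$. The reflection $u\leftrightarrow v$, $\alpha\leftrightarrow\beta$ also preserves \eqref{gc}. Followed by the automorphism $\e_1\leftrightarrow\e_2$, it takes $\Omega_\tau$ to $\Omega_{-\tau}$.

\begin{Th}\label{simple}
Let $\omega$ be an irreducible linear problem for \eqref{gc}, of any order, with values in $\g$ as above. Near a generic point, up to a gauge transformation and an isomorphism of $\g$, one of the following holds.
\begin{enumerate}
\item $\g$ is a simple ideal of $\so(n)_\K$, and $\omega$ is the corresponding component of $\Omega_{GW}$.
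\item $\g=\so(n+1,1)_\K$, and $\omega=\Omega_\tau$ for a unique $\tau\in\K\setminus\{0\}$.
\end{enumerate}
For $\K=\R$, the scaling and the reflection act transitively on the classes of the second kind. For $\K=\C$, these classes form the analytic continuation of the orbit of the scaling.
\end{Th}

For $n=3$, the absence of an $\so(3)$-valued Lax pair is mentioned in \cite{CK} without proof. It follows from the above at all orders. If $\g=\so(3)$ or $\mathfrak{sl}(2,\C)$, then the perfect algebra $\rho(\LL)$ is zero or spans $\g$, and nilpotent subalgebras of $\g$ span at most a line.

\begin{cor}
For $n=3$, every linear problem with values in $\so(3)$ or $\mathfrak{sl}(2,\C)$ is, near a generic point, gauge equivalent either to $\Omega_{GW}$ or to a conservation law multiplied by a constant matrix.
\end{cor}

\begin{rem}
Algebras which are not semisimple can carry other parameters. The assignment $P_x\mapsto c_1P_x$, $tK_x\mapsto c_2P_x$ defines a homomorphism of $\LL$ into the Euclidean algebra $\so(n)\oplus P_V$. Its kernel determines the ratio $c_1:c_2$, which is therefore non-removable. For $c_1c_2\neq0$ this ratio is changed by the symmetry $\partial_\theta$.
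\end{rem}

\subsection{Deformations and generalized symmetries}

Fix a real $\tau\neq0$ and a finite-dimensional $\s$-module $W$ without non-zero invariants. Put $\nabla=d_h-\Omega_\tau$ and
\[
\Omega'=\partial\Omega/\partial t=e^{-\theta}(K_1du-K_2dv) .
\]
Let $\eta=\eta_1du+\eta_2dv$ be a $W$-valued form with $\nabla\eta=0$. Equivalently, $\Omega_\tau+\eta$ is a linear problem with values in $\s\ltimes W$ (for the adjoint module see \cite{Ma1}).

By Propositions~\ref{semi} and~\ref{inv}, $\Omega_\tau$ has no non-zero semi-parallel functions with values in $\s_\C$ or in $W_\C$. Hence $\Omega_\tau+\eta$ has the property (H), and Proposition~\ref{rigid} applies near every point. By the last statement of Theorem~\ref{main}, the $\s$-part of the resulting gauge transformation is constant. Undoing this constant, we obtain
\[
\eta=\gamma(\Omega)+\nabla M ,
\]
where $M$ is a $W$-valued function and $\ev_\tau+\gamma:\LL\to\s\ltimes W$ is a homomorphism. In other words, $\gamma:\LL\to W$ is a one-cocycle.

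On the ideal $I=\ker\ev_\tau=(t-\tau)\LL$ the cocycle $\gamma$ is equivariant, and it vanishes on $[I,I]$. Since $\LL$ is perfect, $[I,I]=(t-\tau)^2\LL$, and so $I/[I,I]\cong\s$. Hence on $I$ we have $\gamma(\ell)=\psi(\ell'(\tau))$ for an equivariant map $\psi:\s\to W$. This formula defines a cocycle on the whole of $\LL$. The difference of the two cocycles is a cocycle of $\s$, which is a coboundary by Whitehead's lemma. Absorbing it into $M$, we get $\eta=\psi(\Omega')+\nabla M$.

This decomposition is unique. Suppose that $\psi(\Omega')+\nabla M=0$. By Theorem~\ref{main}, the homomorphisms $\ell\mapsto\ell(\tau)+\psi(\ell'(\tau))$ and $\ell\mapsto\ell(\tau)$ are conjugate, so they have the same kernel. This forces $\psi=0$. Then $M$ is parallel, and $M=0$ by Proposition~\ref{inv}. Therefore the local decompositions agree on overlaps.

\begin{Th}\label{cohom}
Let $\tau\neq0$ and let $W$ be as above. On any connected open subset of $\mathcal E$, every $\nabla$-closed $W$-valued horizontal one-form is uniquely of the form
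\[
\psi(\Omega')+\nabla M,\qquad\psi\in\operatorname{Hom}_\s(\s,W).
\]
In particular, for $W=\s$, the first horizontal gauge cohomology group of $\Omega_\tau$ is one-dimensional and is spanned by $\Omega'$.
\end{Th}

Now let $\mathbf v$ be a generalized symmetry of \eqref{gc}, prolonged to $\mathcal E$, with components $\xi^1,\xi^2$ along $\partial_u,\partial_v$. Write $\Omega_\tau=U_1du+U_2dv$, $D_1=D_u$ and $D_2=D_v$. The Lie derivative $L_{\mathbf v}\Omega_\tau$ has the components
\[
\mathbf v(U_k)+(D_k\xi^1)U_1+(D_k\xi^2)U_2,\qquad k=1,2 .
\]
It is $\nabla$-closed, because $L_{\mathbf v}$ commutes with $d_h$. As in \cite{CGS2,CK}, we call $\mathbf v$ a symmetry of the linear problem if $L_{\mathbf v}\Omega_\tau=\nabla M$ for some $M$. Here $M$ may have any order. For the scaling we find
\[
L_{v_0}\Omega_\tau=2\tau\,\Omega'+\nabla H ,
\]
so its class spans the cohomology group.

\begin{cor}\label{symm}
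Let $\tau\neq0$. For every generalized symmetry $\mathbf v$ of \eqref{gc} on a connected open set there is a unique constant $c$ such that $\mathbf v-cv_0$ is a symmetry of the linear problem $\Omega_\tau$. Thus the symmetries of the linear problem have codimension exactly one in the algebra of all generalized symmetries.
\end{cor}

For point symmetries, and for $M$ independent of derivatives, this is the result of \cite{CK}.

\section{Conclusions}

We described the linear problems for isothermic surfaces in $\E^n$ without restricting the jet order or the finite-dimensional Lie algebra. Apart from a commuting nilpotent summand, all of them are images of the single form \eqref{Omega}. Among irreducible problems with values in simple algebras, the known spectral parameter is the only non-removable one, and it is generated by the scaling. Every infinitesimal deformation of the Lax pair within $\so(n+1,1)$ is, up to gauge, a multiple of the one produced by the scaling.

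The classification is local and holds near generic points. We did not classify the nilpotent summand, a problem which includes finding all conservation laws of \eqref{gc}.

\end{document}
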